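\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A sharp probabilistic intuition for Waiter-Client games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each round of the $b$-Waiter-Client game, Waiter offers $b$ new elements of a board and Client keeps one of them. Nenadov proved that on the edges of $K_n$ Waiter can force a constant fraction of the number of copies of $H$ expected in $G(n,1/b)$, and recently that she can force any increasing property with threshold $p_c$ if $b \le 1/(128p_c)$. We obtain asymptotically sharp versions of these results. If $b = o(n^{1/m(H)})$, then under optimal play Client's graph contains $(1-o(1))\, n^{v(H)} / (|\mathrm{Aut}(H)|\, b^{e(H)})$ copies of $H$. On an arbitrary board, Waiter can force every increasing property which a random set of density $(1-\eps)/b$ fails with probability at most $\exp(-\eps^{-1-o(1)})$. On a board of size at least $b(m+1)$, she can force in $m$ rounds every property, monotone or not, which a random $m$-set fails with probability at most $\exp(-Cm^{1/3})$. The exponents $1$ and $1/3$ are the best possible.
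\end{abstract}

\section{Introduction}

Given a finite set $X$ and $p \in [0,1]$, let $\mu_p$ be the law of the random subset of $X$ which contains each element independently with probability $p$. If $X$ is the edge set of $K_n$, this is the random graph $G(n,p)$. Every nontrivial increasing family $\cF \subseteq 2^X$ has a \emph{threshold} $p_c(\cF)$, defined by $\mu_{p_c}(\cF) = 1/2$. By a theorem of Bollob\'as \cite{bollobas}, the threshold for containing a fixed graph $H$ has order $n^{-1/m(H)}$, where
$$
  m(H) = \max\left\{ \frac{e(H')}{v(H')} \colon H' \subseteq H,\ v(H') \ge 1 \right\}.
$$

We compare the random set with a set produced by two players. In the \emph{$b$-Waiter-Client game} on $X$, which goes back to Beck \cite{beck}, Waiter repeatedly offers $b \ge 2$ elements that have not been offered before. Client adds one of them to his set $S$, and the others are discarded. The game stops when fewer than $b$ elements are left. Waiter \emph{forces} $\cF$ if she has a strategy which guarantees $S \in \cF$. For increasing $\cF$, the largest $b$ for which she has one is the \emph{threshold bias} $b(\cF)$. Since $S$ has density about $1/b$, the \emph{probabilistic intuition} predicts that she can force whatever is typical for $\mu_{1/b}$.

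Bednarska-Bzd\c ega, Hefetz, and \L uczak \cite{bhl} conjectured that this prediction gives the right order of magnitude for the number of copies of a fixed graph. Nenadov \cite{nenadov1} confirmed this: there are $c, c' > 0$, depending on $H$, such that for large $n$ and $b \le cn^{1/m(H)}$ Waiter can force $c' n^{v(H)}/b^{e(H)}$ copies of $H$. Very recently he showed \cite{nenadov2} that
\begin{equation} \label{eq:nenadov}
  b(\cF) \ge \frac{1}{128\, p_c(\cF)}
\end{equation}
for every nontrivial increasing family $\cF$. Both results lose a constant factor against the random set. Our aim is to remove this loss, and to determine how likely a property has to be before Waiter is guaranteed to force it.

We start with small subgraphs. Let $N_H$ be the number of copies of $H$ in $K_n$, let $\mathrm{val}(H,n,b)$ be the largest number of copies which Waiter can force, and set
$$
  \Phi = \min\left\{ n^{v(H')} / b^{e(H')} \colon H' \subseteq H,\ e(H') \ge 1 \right\}.
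$$

\begin{theorem} \label{thm:H}
For every graph $H$ with $e(H) \ge 1$ and every $\gamma \in (0,1/3)$ there exists $C$ such that, for all $n$ and $b \ge 2$,
$$
  \left(1 - C\Phi^{-1/3+\gamma}\right) \frac{N_H}{b^{e(H)}} \le \mathrm{val}(H,n,b) \le \frac{N_H}{b^{e(H)}}.
$$
\end{theorem}

If $b \le n^{1/m(H)}$ then $\Phi \ge n^{1/m(H)}/b$. Thus for all $b = o(n^{1/m(H)})$ the value of the game is asymptotic to the expected number of copies of $H$ in $G(n,1/b)$. The upper bound is the easy direction (cf.\ \cite{bhl}). The lower bound follows from our main result, which assumes nothing about the board.

\begin{theorem} \label{thm:increasing}
For every $\gamma > 0$ there exists $C$ such that the following holds for all $0 < \eps \le 1/2$ and $b \ge 2$. If $\cF \subseteq 2^X$ is increasing and
$$
  \mu_{(1-\eps)/b}(\cF) \ge 1 - \exp\left(-C\eps^{-1-\gamma}\right),
$$
then Waiter can force $\cF$ in the $b$-Waiter-Client game.
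\end{theorem}

Taking $\eps = 1/2$ and using $\mu_{kp_c}(\cF) \ge 1 - 2^{-k}$ recovers \eqref{eq:nenadov} with an unspecified constant. Letting $\eps$ tend to zero slowly shows that if $p_n \to 0$ and $\mu_{p_n}(\cF_n) \to 1$, then
\begin{equation} \label{eq:sharp}
  b(\cF_n) \ge (1-o(1))/p_n.
\end{equation}
So for properties with a sharp threshold and $p_c \to 0$, the constant $128$ becomes $1+o(1)$. For example, a random $k$-uniform hypergraph with $k \ge 3$ and edge probability $(1+\eps)\ee/n$ contains a tight Hamilton cycle with high probability, for every fixed $\eps>0$ \cite{df,ns}. There are at most $n!$ such cycles, each with $n$ edges, so \eqref{eq:sharp} and the first moment bound \eqref{eq:first} below show that the threshold bias of this game is $(1+o(1))n/\ee$.

If the property is likely enough, then neither monotonicity nor the factor $1-\eps$ is needed.

\begin{theorem} \label{thm:any}
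There exists $C$ such that the following holds for all $b \ge 2$, $m \ge 1$ and $|X| \ge b(m+1)$. If $\cP$ contains all but at most an $\exp(-Cm^{1/3})$ fraction of the $m$-subsets of $X$, then Waiter can ensure that after $m$ rounds Client's set belongs to $\cP$.
\end{theorem}

A single example shows that, for every value of $b$, the exponent $1/3$ cannot be lowered and Theorem \ref{thm:increasing} fails for $\gamma < 0$.

\begin{proposition} \label{prop:optimal}
There exists $c > 0$ such that for all $b \ge 2$ and all $n \ge 1/c$ there is an increasing family $\cF$ on a board of size $bn^3$ which Waiter cannot force, although
$$
  \mu_{(1-1/n)/b}(\cF) \ge 1 - \ee^{-cn}
$$
and $\cF$ contains all but at most a $2\ee^{-cn}$ fraction of the sets of size $n^3-1$.
\end{proposition}

\section{Proof of Theorems \ref{thm:increasing} and \ref{thm:any}}

As in \cite{nenadov2}, Waiter keeps track of the probability that she loses if the rest of Client's set is chosen at random. Let $R$ be the set of elements not yet offered, and let $\phi \colon 2^R \to [0,1]$. We think of $\phi(W)$ as the penalty for Waiter if Client goes on to collect $W$. If she offers $B$ and he takes $x$, the new penalty is $\phi_{B,x}(W) = \phi(W \cup \{x\})$ for $W \subseteq R \setminus B$. With expectations taken under $\mu_p$, we call a $b$-set $B$ a \emph{$\kappa$-offer} if
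$$
  \E\phi_{B,x} \le \kappa\, \E\phi \quad \text{for every } x \in B.
$$
If $\E\phi > 0$ and $\nu$ is the probability measure with density $\phi/\E\phi$ with respect to $\mu_p$, then
\begin{equation} \label{eq:ratio}
  \frac{\E\phi_{B,x}}{\E\phi} = \frac{\nu(W \cap B = \{x\})}{p(1-p)^{b-1}}.
\end{equation}

When $p$ is close to $1/b$, the gain from $x$ and the loss from $B \setminus \{x\}$ cancel to first order, so correlations under $\nu$ decide the matter. We deal with them by finding $2b$ elements on which $\nu$ is close to a mixture of measures $\mu_q$. For such a mixture the ratio \eqref{eq:ratio} is at most $1$ when $p = 1/b$, because this value maximises $q(1-q)^{b-1}$.

Logarithms are natural, $\KL$ denotes relative entropy, and $\nu_A$ is the law of $W \cap A$ for $W \sim \nu$. We often use that $(1-p)^{b-1} \ge 1/\ee$ for $p \le 1/b$. We also need the Efron-Stein inequality and the following standard facts (see \cite[Chapters 3 and 4]{blm} for background).
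\begin{enumerate}[(E1)]
\item \label{e1} If $\nu$ has density at most $\ee^D$ with respect to $\mu_p$, then $\KL(\nu \| \mu_p) \le D$.
\item \label{e2} If $A_1, A_2, \ldots \subseteq R$ are disjoint, then $\sum_i \KL(\nu_{A_i} \| \mu_p) \le \KL(\nu \| \mu_p)$. If $A$ is a uniformly random $r$-subset of $R$, then $\E\, \KL(\nu_A \| \mu_p) \le \frac{r}{|R|} \KL(\nu \| \mu_p)$.
\item \label{e3} The total variation distance of $\nu$ and $\pi$ is at most $\sqrt{\KL(\nu \| \pi)/2}$. Moreover, for $f \ge 0$,
$$
  \E_\pi f - \E_\nu f \le 2\sqrt{\E_\pi f^2 \cdot \KL(\nu \| \pi)}.
$$
The latter follows from $\pi - \nu \le 2\sqrt\pi(\sqrt\pi - \sqrt\nu)$, the Cauchy-Schwarz inequality, and the bound $\sum (\sqrt\pi - \sqrt\nu)^2 \le \KL(\nu \| \pi)$.
\item \label{e4} Let $h(v) = (1+v)\log(1+v) - v$. Then $\KL(\mathrm{Ber}(p(1+v)) \| \mathrm{Ber}(p)) \ge p\,h(v)$. For $M \ge 1$ we have $h(v) \ge v^2/(2M+2)$ if $-1 \le v \le M$, and $h(v) \ge (1+v)(\log M - 1)$ if $v > M$.
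\end{enumerate}

The next lemma is the heart of the proof. Its first step is a version of the pinning lemma \cite{montanari,rt,bh}, and its second step is an energy increment in the style of Frieze and Kannan \cite{fk}.

\begin{lemma} \label{lem:core}
For every $\theta \in (0,1)$ there exists $K$ with the following property. Let $0 \le \eps \le 1/2$, $p = (1-\eps)/b$, $0 < \alpha \le 32$ and $|U| \ge Kb/\alpha$. Let $\nu$ be a probability measure on $2^U$ such that, for some real numbers $u$ and $w$,
$$
  \KL(\nu \| \mu_p) \le \alpha p |U| \qquad \text{and} \qquad \left| \frac{\nu(x \in W)}{p} - 1 - u \right| \le w \quad \text{for all } x \in U.
$$
If $\eps > 0$, suppose also that the density of $\nu$ with respect to $\mu_p$ is decreasing. Then there is a $b$-set $B \subseteq U$ such that, for every $x \in B$,
$$
  \frac{\nu(W \cap B = \{x\})}{p(1-p)^{b-1}} \le 1 + \frac{\eps u}{2} + 73w + \theta\alpha.
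$$
\end{lemma}

\begin{proof}
Choose $M \ge \ee^2$ so that $\eta = 12/(\log M - 1)$ satisfies $84\eta \le \theta$. We then choose a small $\zeta > 0$, a large integer $L$, and a large $K$, in this order and depending only on $\theta$.

\medskip
\noindent\emph{Step 1: a mixture of product measures.}
Let $N = |U|$ and $r = Lb$. Take a uniformly random ordering $x_1, \ldots, x_N$ of $U$ and an independent $W \sim \nu$. For $0 \le i < N$, let $k_i$ be the expected relative entropy, with respect to $\mathrm{Ber}(p)$, of the law of $\mathbf 1[x_{i+1} \in W]$ given the ordering and $W \cap \{x_1, \ldots, x_i\}$. The chain rule gives $\sum_i k_i \le \alpha p N$. By symmetry and convexity the sequence $k_i$ is nondecreasing, hence $k_i \le 2\alpha p$ for $i \le N/2$. The interval $[0,N/2]$ contains $\lfloor N/(2r) \rfloor \ge N/(4r)$ consecutive intervals of length $r$, so for some $i \le N/2 - r$ we have
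$$
  k_{i+r} - k_i \le 8\alpha p r/N.
$$

Put $\omega = W \cap \{x_1, \ldots, x_i\}$ and $Q = \{x_{i+1}, \ldots, x_{i+r}\}$. Let $\nu^\omega$ be the law of $W \cap Q$ given $\omega$. Write its marginals as $p(1+v_x(\omega))$, and let $\pi^\omega$ be the product measure with these marginals. We have $\KL(\nu^\omega \| \pi^\omega) = \KL(\nu^\omega \| \mu_p) - \KL(\pi^\omega \| \mu_p)$, and the two terms on the right have expectations $k_i + \dots + k_{i+r-1}$ and $rk_i$. Therefore
$$
  \E\, \KL(\nu^\omega \| \pi^\omega) \le \frac{8\alpha p r^2}{N} \le \frac{8L^2\alpha^2}{K},
  \qquad
  \E \sum_{x \in Q} h(v_x) \le 2\alpha r,
$$
where the second bound uses \ref{e4}. By Markov's inequality we can fix an ordering for which
\begin{equation} \label{eq:pin}
  \E_\omega \KL(\nu^\omega \| \pi^\omega) \le 24L^2\alpha^2/K
\end{equation}
and the set $Q_0 = \{x \in Q \colon \E_\omega h(v_x) \le 12\alpha\}$ has size at least $r/2$.

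Given $\omega$, call $x$ \emph{heavy} if $v_x(\omega) > M$. Set $s_x(\omega) = -1$ if $x$ is heavy, and $s_x(\omega) = v_x(\omega)$ otherwise. We regard $s_x$ as a vector in the space $L^2(\omega)$. By \ref{e4}, every $x \in Q_0$ satisfies
\begin{equation} \label{eq:trunc}
  \E_\omega \big[(1+v_x)\mathbf 1[x \text{ is heavy}]\big] \le \eta\alpha,
  \qquad
  |\E_\omega s_x - u| \le w + \eta\alpha,
  \qquad
  \|s_x\|^2 \le a,
\end{equation}
where $a = 48M\alpha$. The second bound follows from the first and $\E_\omega v_x = \nu(x \in W)/p - 1$.

\medskip
\noindent\emph{Step 2: a homogeneous subset.}
We find $Q_1 \subseteq Q_0$ with $|Q_1| \ge (\zeta/8)^{4/\zeta^2}|Q_0|$ such that $\bar s = \avg_{x \in Q_1} s_x$ satisfies
\begin{equation} \label{eq:regular}
  \avg_{x \in Q_1} \langle s_x - \bar s, g \rangle^2 \le \zeta a \|g\|^2 \quad \text{for all } g \in L^2(\omega).
\end{equation}
Start with $Q_1 = Q_0$, and suppose \eqref{eq:regular} fails for a unit vector $g$. The numbers $t_x = \langle s_x - \bar s, g \rangle/\sqrt a$ lie in $[-2,2]$ and have average $0$, and $\avg |t_x| > \zeta/2$. Hence each of the sets $\{t_x > 0\}$ and $\{t_x \le 0\}$ contains at least a $\zeta/8$ fraction of $Q_1$. Let $\bar s_+$ and $\bar s_-$ be the averages of $s_x$ over these two sets. Weighted by the sizes of the sets, the mean of $\|\bar s_\pm\|^2 - \|\bar s\|^2$ equals the mean of $\|\bar s_\pm - \bar s\|^2$, which is at least $a (\avg |t_x|)^2 \ge a\zeta^2/4$. Replacing $Q_1$ by one of the two sets therefore increases $\|\bar s\|^2$ by at least $a\zeta^2/4$. As $\|\bar s\|^2 \le a$, this happens at most $4/\zeta^2$ times. We choose $L$ so large that $|Q_1| \ge 16b$.

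\medskip
\noindent\emph{Step 3: an almost exchangeable set.}
Sample $y_1, \ldots, y_{4b} \in Q_1$ independently and uniformly. Independently, let $\xi_1, \ldots, \xi_{4b}$ be independent $\mathrm{Ber}(p)$ variables and put $\chi_j = (\xi_j - p)/(1-p)$. Then $\E\chi_j = 0$, and $\tau = \E\chi_j^2 = p/(1-p)$ satisfies $4b\tau \le 8$. Note that $1 + s\chi_j$ is the density of $\mathrm{Ber}(p(1+s))$ with respect to $\mathrm{Ber}(p)$. Define
$$
  G = \E_\omega \prod_j (1 + s_{y_j}\chi_j), \qquad \bar G = \E_y G = \E_\omega \prod_j (1 + \bar s \chi_j).
$$
With $\Xi_j = \prod_{l \ne j}(1 + s_{y_l}\chi_l) \in L^2(\omega)$, we have $G = \E_\omega \Xi_j + \chi_j \langle s_{y_j}, \Xi_j \rangle$. Split $\Xi_j$ as $1 + (\Xi_j - 1)$. By \eqref{eq:trunc} and \eqref{eq:regular}, the variance of $G$ over the choice of $y_j$ alone is at most
$$
  2\chi_j^2 \left( (w + \eta\alpha)^2 + \zeta a \|\Xi_j - 1\|^2 \right).
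$$
Since $|s_x| \le M$, we also have
$$
  \E_\xi \|\Xi_j - 1\|^2 = \E_\omega \prod_{l \ne j} (1 + \tau s_{y_l}^2) - 1 \le \ee^{8M^2} \tau \sum_{l \ne j} \|s_{y_l}\|^2 \le 8\ee^{8M^2} a.
$$
Choose $\zeta$ so that $8\zeta \ee^{8M^2}(48M)^2 \le \eta^2$. As $\chi_j$ is independent of $\Xi_j$, the Efron-Stein inequality gives
$$
  \E_y \E_\xi (G - \bar G)^2 \le 16\left( (w+\eta\alpha)^2 + \eta^2\alpha^2 \right) \le 32(w+\eta\alpha)^2.
$$
The expected number of $y_j$ which repeat an earlier value is at most $(4b)^2/(2|Q_1|) \le b/2$. By Markov's inequality, there is an outcome with $\E_\xi (G - \bar G)^2 \le 64(w+\eta\alpha)^2$ and at least $2b$ distinct values.

Let $P$ consist of $2b$ of these values. Keep one index $j$ for each of them and integrate out the remaining $\xi_j$, which does not increase the $L^2$ distance. Let $\tilde\pi^\omega$ be the product measure on $2^P$ with marginals $p(1+s_x(\omega))$, and let $q = p(1+\bar s(\omega))$. We have shown that the densities of $\E_\omega \tilde\pi^\omega$ and $\E_\omega \mu_q$ are within $8(w+\eta\alpha)$ of each other in $L^2(\mu_p)$.

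\medskip
\noindent\emph{Step 4: the offer.}
Let $B$ be a $b$-subset of $P$ which maximises $\nu(W \cap B = \emptyset)$. Fix $x \in B$, and put $Z = B \setminus \{x\}$ and $Y = P \setminus B$. For each $y \in Y$, comparing $B$ with $Z \cup \{y\}$ gives
$$
  \nu(W \cap B = \{x\}) = \nu(W \cap Z = \emptyset) - \nu(W \cap B = \emptyset) \le \nu(y \in W,\ W \cap Z = \emptyset).
$$
Summing over $y$, we get
$$
  b\,\nu(W \cap B = \{x\}) \le \E_\nu T, \quad \text{where } T(W) = |W \cap Y| \cdot \mathbf 1[W \cap Z = \emptyset].
$$

We estimate $\E_\nu T$ by changing the measure three times. First, let $W'$ be obtained from $W \cap P$ by deleting the heavy elements. Then $T(W) \le T(W') + |(W \setminus W') \cap Y|$, and by \eqref{eq:trunc} the last term has expectation at most $\eta\alpha$.

Second, the law $\tilde\nu^\omega$ of $W'$ given $\omega$ has the same marginals as $\tilde\pi^\omega$. These two measures are the images of $\nu^\omega$ and $\pi^\omega$ under the same map, so $\KL(\tilde\nu^\omega \| \tilde\pi^\omega) \le \KL(\nu^\omega \| \pi^\omega)$. The function $f = |W \cap Y| - T$ is nonnegative, and its second moment under $\tilde\pi^\omega$ is at most $(M+2)^2$. By \ref{e3} and \eqref{eq:pin},
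$$
  \E_\omega \left[ \E_{\tilde\nu^\omega} T - \E_{\tilde\pi^\omega} T \right]
  = \E_\omega \left[ \E_{\tilde\pi^\omega} f - \E_{\tilde\nu^\omega} f \right]
  \le 2(M+2) L\alpha \sqrt{24/K} \le \eta\alpha
$$
if $K$ is large enough.

Third, $\E_{\mu_p} T^2 \le 2$. By Step 3 and the Cauchy-Schwarz inequality, replacing $\E_\omega\tilde\pi^\omega$ by $\E_\omega\mu_q$ changes the expectation of $T$ by at most $12(w+\eta\alpha)$. We have $\E_{\mu_q} T = bq(1-q)^{b-1}$ and $bp(1-p)^{b-1} \ge 1/6$, so altogether
$$
  \frac{\nu(W \cap B = \{x\})}{p(1-p)^{b-1}} \le \E_\omega \frac{q(1-q)^{b-1}}{p(1-p)^{b-1}} + 72w + 84\eta\alpha.
$$

If $\eps = 0$, the fraction on the right is at most $1$ and we are done. If $\eps > 0$, the density of $\nu$ is decreasing, so $v_y \le 0$ for all $y \in Q$ and all $\omega$. Thus $-1 \le \bar s \le 0$ and $\E_\omega \bar s \le u + w$. Using $p(b-1)/(1-p) \le 1-\eps$, we obtain
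$$
  \frac{q(1-q)^{b-1}}{p(1-p)^{b-1}} = (1+\bar s)\left(1 - \frac{p\bar s}{1-p}\right)^{b-1} \le \ee^{\eps\bar s} \le 1 + \frac{\eps\bar s}{2}.
$$
Taking expectations completes the proof.
\end{proof}

To apply Lemma \ref{lem:core} we group the elements according to their marginals. The number of groups we can afford is proportional to $\log(1/\E\phi)$, and this is where the two exponents come from.

\begin{lemma} \label{lem:round}
For every $\theta \in (0,1)$ there exists $K$ with the following property. Let $m \ge 2$ and $|R| \ge bm$, and let $\phi \colon 2^R \to [0,1]$ satisfy $\E\phi = \ee^{-D}$ with $D \le 4m$. Then there is a $(1 + \theta D/m)$-offer in each of the following cases:
\begin{enumerate}[(i)]
\item $p = 1/b$ and $D \ge Km^{1/3}$;
\item $p = (1-\eps)/b$ with $0 < \eps \le 1/2$, the function $\phi$ is decreasing, and $D \ge K\eps^{-1}\log m$.
\end{enumerate}
\end{lemma}

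\begin{proof}
Let $K_0$ be given by Lemma \ref{lem:core} for $\theta/16$, and put $\beta = D/m \le 4$ and $w_0 = \theta\beta/146$. Let $\nu$ be as in \eqref{eq:ratio}, so that $\KL(\nu \| \mu_p) \le D$ by \ref{e1}. Write $\nu(x \in W) = p(1+u_x)$.

Suppose that at least $|R|/2$ elements are split into $t \le 2D/K_0$ classes. The classes of size at least $|R|/(4t)$ cover at least $|R|/4$ elements. By \ref{e2}, one such class $U$ satisfies
$$
  \KL(\nu_U \| \mu_p) \le \frac{4D|U|}{|R|} \le 8\beta p|U|,
  \qquad
  |U| \ge \frac{bm}{4t} \ge \frac{K_0 b}{8\beta}.
$$
So Lemma \ref{lem:core} applies to $\nu_U$ with $\alpha = 8\beta$; note that marginals of a decreasing density are decreasing. It remains to choose the classes so that each admits parameters $u, w$ with $\eps u/2 + 73w \le \theta\beta/2$, where $\eps = 0$ in case (i).

In case (i), \ref{e2} and \ref{e4} give $\sum_x h(u_x) \le D/p \le 2\beta|R|$. Hence at least half of the elements have $h(u_x) \le 4\beta \le 16$. They satisfy $u_x \le 15$, and then $|u_x| \le 12\sqrt\beta$ by \ref{e4}. Split them according to $u_x$, using intervals of length $w_0$. The number of classes is $O_\theta(\beta^{-1/2})$, and $\beta^{-1/2} \le D/K^{3/2}$. This suffices if $K$ is large.

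In case (ii) we have $-1 \le u_x \le 0$. One class consists of the elements with $|u_x| \le w_0$, and for it we take $u = 0$ and $w = w_0$. Split the other elements into classes of the form $s < |u_x| \le (1+\eps/146)s$, and take $u = -s$ and $w = \eps s/146$. As $\beta \ge 1/m$, there are $O_\theta(\eps^{-1}\log m)$ classes, which again suffices if $K$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Let $p = 1/b$ and $C = \max\{5,K\}$, where $K$ is given by Lemma \ref{lem:round} for $\theta = 1/3$. We prove the following by induction on $m \ge 1$: if $|R| = b(m+1)$ and $\phi \colon 2^R \to [0,1]$ satisfies $\E\phi \le \ee^{-D}$ for $D = Cm^{1/3}$, then Waiter can play $m$ rounds so that $\phi(S) < 1$. This implies the theorem. Indeed, by averaging there is a set $R \subseteq X$ of size $b(m+1)$ in which at most an $\ee^{-D}$ fraction of the $m$-sets lie outside $\cP$, and we let $\phi$ be the indicator of these $m$-sets.

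Suppose first that $D > 4m$, which covers $m = 1$. We may assume that $\phi$ is nonzero and vanishes on all sets whose size is not $m$. Then the marginals of $\nu$ sum to $m$, so the $b$ smallest are at most $m/(bm+1) \le p$. By \eqref{eq:ratio}, the corresponding elements form an $\ee$-offer. Waiter repeats this $m$ times, or until the penalty vanishes identically. In the end $b$ elements remain, and $(1-p)^b \phi(S) \le \ee^{m-D} < 1/4$. As $(1-p)^b \ge 1/4$, we get $\phi(S) < 1$.

Now let $D \le 4m$. Replacing $\phi$ by $\phi + \lambda(1-\phi)$ for a suitable $\lambda \in [0,1]$, we may assume that $\E\phi = \ee^{-D}$. Waiter makes the offer given by Lemma \ref{lem:round}(i). Whichever $x$ Client takes,
$$
  \E\phi_{B,x} \le \exp\left(-D\left(1 - \frac{1}{3m}\right)\right) \le \exp\left(-C(m-1)^{1/3}\right),
$$
and the induction hypothesis applies.
\end{proof}

The hypothesis of Theorem \ref{thm:increasing} does not depend on the size of the board, so while many rounds remain we need offers with a summable loss. The following lemma sharpens the key lemma of \cite{nenadov2}. The ideas of grouping elements by influence and passing to a random set of size $2b$ are used there; the entropy estimate is what avoids the constant factor.

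\begin{lemma} \label{lem:far}
There exists $C_0$ with the following property. Let $0 < \eps \le 1/2$, $p = (1-\eps)/b$, $m \ge 2$ and $|R| \ge bm$, and let $\phi \colon 2^R \to [0,1]$ be decreasing with $\E\phi = \ee^{-D}$. If $m \ge C_0\eps^{-3}(D + \log m)\log m$, then there is a $(1+3/m^2)$-offer.
\end{lemma}

\begin{proof}
Put $\delta = \E\phi$ and $\Delta_x(W) = \phi(W \setminus \{x\}) - \phi(W \cup \{x\}) \in [0,1]$. Let $I_x = \E\Delta_x \le 2\delta$ and $I_x^Z = \E[\Delta_x \mid W \cap Z = \emptyset]$. If $B = \{z_1, \ldots, z_{b-1}, x\}$ and $Z_j = \{z_1, \ldots, z_j\}$, then conditioning on one element at a time gives
\begin{equation} \label{eq:telescope}
  \E\phi_{B,x} = \delta + p\sum_{j=1}^{b-1} I_{z_j}^{Z_{j-1}} - (1-p) I_x^{Z_{b-1}}.
\end{equation}
We have $I_x^Z \le \ee I_x$ whenever $|Z| < b$. So if there are $b$ elements with $I_x \le \delta/m^2$, they form the required offer.

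Otherwise at least $bm/2$ elements satisfy $\delta/m^2 < I_x \le 2\delta$. Then there are $I > 0$ and a set $U$ of $\Omega(\eps bm/\log m)$ of these elements such that $I \le I_x \le (1+\eps/4)I$ for all $x \in U$. For $x \in U$, let $\nu^x$ be the measure with density $\Delta_x/I_x$. By \ref{e1}, $\KL(\nu^x \| \mu_p) \le \Lambda$ for $\Lambda = D + 2\log m$.

Choose a uniformly random $2b$-set $P \subseteq U$. By \ref{e2}, the average over $x \in P$ of $\KL(\nu^x_{P \setminus \{x\}} \| \mu_p)$ has expectation at most $2b\Lambda/|U|$. Hence for some $P$ there is a $b$-set $B \subseteq P$ on which this relative entropy is at most $4b\Lambda/|U|$. For large $C_0$, this is at most $2(\eps/24)^2$. By \ref{e3}, for all $x \in B$ and $Z \subseteq B \setminus \{x\}$,
$$
  \left| \frac{I_x^Z}{I_x} - 1 \right| = \frac{|\nu^x(W \cap Z = \emptyset) - (1-p)^{|Z|}|}{(1-p)^{|Z|}} \le \frac{\ee\,\eps}{24} \le \frac{\eps}{8}.
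$$
Since $p(b-1) \le (1-\eps)(1-p)$, identity \eqref{eq:telescope} yields
\[
  \E\phi_{B,x} - \delta \le (1-p) I \big( (1-\eps)(1+\eps/4)(1+\eps/8) - (1-\eps/8) \big) \le 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:increasing}]
Let $p = (1-\eps)/b$ and $\theta = \min\{\gamma/5, 1/10\}$, and let $A$ be sufficiently large in terms of $\theta$. Put $m_1 = \lceil A^2\eps^{-5} \rceil$ and
$$
  D(m) = \begin{cases}
    A\eps^{-1} m^\theta, & 1 \le m \le m_1, \\
    D(m-1) + 3/m^2, & m > m_1.
  \end{cases}
$$
Then $D(m) \le D(m_1) + 3 \le C\eps^{-1-\gamma}$ for all $m$, where $C$ depends only on $\gamma$. We prove the following by induction on $m = \lfloor |R|/b \rfloor \ge 1$: if $\phi \colon 2^R \to [0,1]$ is decreasing and $\E\phi \le \ee^{-D(m)}$, then Waiter can ensure $\phi(S) < 1$. The theorem follows by taking for $\phi$ the indicator of $2^X \setminus \cF$. (If $|X| < b$, its hypothesis already implies $\emptyset \in \cF$.)

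If $D(m) > 4m$, which covers $m = 1$, then $\E\phi < 4^{-(m+1)} \le (1-p)^{|R|}$. Hence $\phi(\emptyset) < 1$, and so $\phi < 1$ everywhere.

Otherwise we may assume, as before, that $\E\phi = \ee^{-D(m)}$. If $m \le m_1$, then Lemma \ref{lem:round}(ii) applies because $m^\theta \ge \theta\log m$, and its offer suffices because $D(m)(1-\theta/m) \ge D(m-1)$. If $m > m_1$, then $D(m) \le 2A\eps^{-1}m^{1/10}$ and $A\eps^{-4} \le m^{4/5}$, so
$$
  \eps^{-3}(D(m) + \log m)\log m = O(m^{9/10}\log m).
$$
As $m \ge A^2$ is large, Lemma \ref{lem:far} applies, and its offer suffices by the definition of $D(m)$. In both cases $\phi_{B,x}$ is decreasing, and we conclude by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:H} and Proposition \ref{prop:optimal}}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Fix a strategy of Waiter, and let Client choose uniformly at random in every round. An element of a set $T$ can only be taken in the round in which it is offered, and then with probability $1/b$. Thus
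\begin{equation} \label{eq:first}
  \Pr[T \subseteq S] \le b^{-|T|}.
\end{equation}
The expected number of copies of $H$ is therefore at most $N_H/b^{e(H)}$, and no strategy guarantees more.

For the lower bound we may assume that $n \ge v(H)$ and that $\Phi$ is large, as otherwise it is trivial for large $C$. Put $\eps = \Phi^{-1/(3+\gamma)}$ and $p = (1-\eps)/b$, and let $Y$ count the copies of $H$ in $G(n,p)$. Janson's inequality \cite{janson} states that for $0 \le \delta \le 1$,
$$
  \Pr[Y \le (1-\delta)\E Y] \le \exp\left( -\frac{\delta^2 (\E Y)^2}{2\bar\Delta} \right),
$$
where $\bar\Delta$ is the expected number of ordered pairs of copies, not necessarily distinct, which share an edge. Classifying the pairs by their intersection gives $\bar\Delta = O_H((\E Y)^2/\Phi)$. Since $\eps^2\Phi = \eps^{-1-\gamma}$, for a large constant $A$ the increasing property $Y \ge (1-A\eps)\E Y$ satisfies the hypothesis of Theorem \ref{thm:increasing}. So Waiter can force at least
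$$
  (1-A\eps)(1-\eps)^{e(H)} N_H/b^{e(H)}
$$
copies, and $\eps \le \Phi^{-1/3+\gamma}$.
\end{proof}

In the last proof Client follows the greedy rule for the carpool problem of Fagin and Williams \cite{fw}. The bound on its unfairness is known (see also \cite{ajtai}), and we include the short argument.

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Split the board into parts $X_1, \ldots, X_n$ of size $bn^2$, and let $\cF$ consist of the sets which have at least $n^2+n$ elements in some part. For $p = (1-1/n)/b$, the number of elements of $W \sim \mu_p$ in a given part is binomial, with mean $n^2-n$ and variance at least $n^2/4$. By the Berry-Esseen theorem, for large $n$ it is at least $n^2+n$ with probability bounded below by an absolute constant. The parts are independent, so $\mu_p(\cF) \ge 1-\ee^{-cn}$.

Let $m = n^3-1$ and $p' = m/(bn^3) \ge p$. Under $\mu_{p'}$ we have $|W| \le m$ with probability at least $1/2$. As $\cF$ is increasing, the fraction of $m$-sets outside $\cF$ is at most $2(1-\mu_{p'}(\cF)) \le 2\ee^{-cn}$.

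We now describe Client's strategy. At any moment, let $d_j$ be $|S \cap X_j|$ minus $1/b$ times the number of elements of $X_j$ offered so far. Among the parts which meet the offer, Client takes his element from one with the smallest $d_j$. We claim that, at all times,
$$
  d(J) := \sum_{j \in J} d_j \le |J|(n-|J|) \quad \text{for every } J \subseteq \{1, \ldots, n\}.
$$
This holds initially. In one round $d(J)$ grows by at most $1$, and it grows only if Client picks from a part $j \in J$ while the offer meets a part $i \notin J$. In that case $d_j \le d_i$ before the round, and so at that moment
$$
  2d(J) \le d(J \cup \{i\}) + d(J \setminus \{j\}) \le 2|J|(n-|J|) - 2.
$$
This proves the claim. Taking $|J| = 1$ gives $|S \cap X_j| \le n^2+n-1$ for all $j$, thus $S \notin \cF$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thm:H} uses only a lower tail estimate, so it applies to other counting games. For instance, in the game on $\{1, \ldots, n\}$ discussed in \cite{nenadov1}, with $k \ge 3$ and $b = o(n^{2/k})$, Waiter can force a $(1-o(1))b^{-k}$ fraction of all $k$-term arithmetic progressions, and by \eqref{eq:first} no more. Unlike the strategy in \cite{nenadov1}, ours is not known to run in polynomial time.

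Theorem \ref{thm:any} can be read as a limit on how much Client can restrict the outcome. Whatever strategy he adopts, at least an $\exp(-Cm^{1/3})$ fraction of all $m$-sets can still occur as his set, and Proposition \ref{prop:optimal} shows that this is tight up to the value of $C$. In Theorem \ref{thm:increasing} a small gap remains, and we expect that one can take $\gamma = 0$. The loss arises only in the rounds handled by Lemma \ref{lem:round}(ii).

Finally, our results concern one direction of the probabilistic intuition, and Waiter sometimes does much better than the random set. She can force a Hamilton cycle with a bias linear in $n$ \cite{bhkl}, although the threshold has order $\log n/n$. Nenadov \cite{nenadov2} conjectured that $b(\cF)$ is always within a constant factor of the reciprocal of the expectation threshold of $\cF$. We have not been able to prove or disprove this. Our argument needs the random set to succeed with probability close to one, and in the open cases of the conjecture it typically fails.

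\end{document}
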